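\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\meas}{meas}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wh}{\widehat}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bGamma}{\mathbf{\Gamma}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

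\begin{document}

\title[Spectral asymptotics for Hankel operators via traces]{Spectral asymptotics for compact Hankel operators via traces of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Pushnitski and Yafaev on the power asymptotics of eigenvalues of self-adjoint Hankel matrices whose entries behave like a trigonometric polynomial in $j$ times $j^{-1}(\log j)^{-\alpha}$. The integral version of the theorem is proved in the same way. The eigenvalues of a given size are counted by computing the traces of powers of one finite block of the matrix; the rest of the matrix is removed by Hilbert's inequality and piecewise polynomial approximation. The proof is self-contained, covers all $\alpha>0$, and requires less of the error terms than the original one.
\end{abstract}

\maketitle

\section{Introduction}

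\subsection{Hankel matrices with oscillating entries}

For a sequence $h=\{h(j)\}_{j\geq0}$, let $\Gamma(h)$ be the operator in $\ell^2(\bbZ_+)$ with the matrix $\{h(j+k)\}_{j,k\geq0}$. Fix $\alpha>0$ and put
\[
q(t)=t^{-1}\abs{\log t}^{-\alpha}.
\]
We study real sequences which for $j\geq2$ have the form
\begin{equation}\label{a1}
\begin{split}
h(j)={}&{\sf b}_1q(j)+{\sf g}_1(j)+(-1)^j\bigl({\sf b}_{-1}q(j)+{\sf g}_{-1}(j)\bigr)\\
&+2\sum_{\ell=1}^L\bigl(b_\ell q(j)+g_\ell(j)\bigr)\cos(\varphi_\ell j-\psi_\ell).
\end{split}
\end{equation}
Here the frequencies $\varphi_\ell\in(0,\pi)$ are distinct, the numbers ${\sf b}_{\pm1}$, $b_\ell$, $\psi_\ell$ are real, and ${\sf g}_{\pm1}$, $g_\ell$ are error terms.

If $X$ is compact and self-adjoint, we write $\lambda_n^\pm(X)$ for the positive eigenvalues of $\pm X$, listed in non-increasing order with multiplicities and padded with zeros if necessary. The main result of A.~Pushnitski and D.~Yafaev \cite[Theorem~5.7]{PY} is the formula
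\begin{equation}\label{a2}
\lambda_n^\pm(\Gamma(h))=a^\pm n^{-\alpha}+o(n^{-\alpha}),\qquad n\to\infty,
\end{equation}
where, with $x_\pm=\max\{\pm x,0\}$ and $B$ the Beta function,
\begin{gather}
a^\pm=\varkappa(\alpha)\Bigl(({\sf b}_1)_\pm^{1/\alpha}+({\sf b}_{-1})_\pm^{1/\alpha}+\sum_{\ell=1}^L\abs{b_\ell}^{1/\alpha}\Bigr)^\alpha,\label{a3}\\
\varkappa(\alpha)=2^{-\alpha}\pi^{1-2\alpha}B(\tfrac1{2\alpha},\tfrac12)^\alpha.\label{a4}
\end{gather}
Their hypothesis is that the iterated forward differences $g^{(m)}$ of each error term $g$ satisfy $g^{(m)}(j)=o(j^{-m}q(j))$ for $0\leq m\leq M(\alpha)$, where $M(\alpha)=0$ for $\alpha<1/2$ and $M(\alpha)=[\alpha]+1$ otherwise.

Our purpose is to prove \eqref{a2} directly. We assume only that, for some integer $M>\alpha-1/2$, each error term satisfies
\begin{equation}\label{a5}
g(j)=o(q(j)),\qquad g^{(M)}(j)=O(j^{-M}q(j)),\qquad j\to\infty.
\end{equation}
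The choice $M=M(\alpha)$ is always admissible, so the theorem of \cite{PY} is recovered in full. If $\alpha\geq1$ has fractional part less than $1/2$, one may also take $M=M(\alpha)-1$.

\subsection{Related work}

The proof in \cite{PY} rests on three earlier papers by the same authors. In \cite{PYasym}, the case without the cosine terms is reduced to the Weyl asymptotics of Birman and Solomyak for pseudodifferential operators. In \cite{PYest}, the error terms are estimated by real interpolation and Peller's description \cite{Peller} of Hankel operators in Schatten classes. In \cite{PYloc}, the singular values are found for oscillating sequences. These results are assembled in \cite{PY} by means of a localization principle and a symmetry principle for general symbols; the first of them uses an estimate of Birman, Koplienko and Solomyak for differences of square roots of operators. The later account \cite{Yafaev} and the multi-variable extension \cite{Tan} also proceed through pseudodifferential operators. None of these results is used below. We do not reprove the two principles for general symbols; their effect on \eqref{a3} comes out of a single trace identity, see \eqref{c5}.

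The ideas that we do use have the following sources. Computing eigenvalue distributions of slowly varying matrices from traces of powers goes back to Kac, Murdock and Szeg\H{o} \cite{KMS}. Widom \cite{Widom} found the distribution for finite sections of the Hilbert matrix. The work closest to ours is that of Fedele and Gebert \cite{FG}, who computed the traces of powers for finite sections of Hankel matrices with oscillating entries in the non-compact case $\alpha=0$; see also \cite{Fedele}. Step~1 in the proof of Lemma~\ref{lma.trace} is a version of their summation by parts argument, for which they refer to \cite[Chapter~10]{Peller}. Estimating singular values by piecewise polynomial approximation of the kernel is the method of Birman and Solomyak \cite{BS}. The negligible families of Section~2 are modelled on the approximating classes of sequences in the theory of locally Toeplitz matrices \cite{GS}. Our contribution is the reduction of the compact problem, with its error terms, to a trace computation of this kind.

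\subsection{Main ideas of the approach}

We count the eigenvalues of $T^\alpha\Gamma(h)$ exceeding $1$, as $T\to\infty$. Fix a small $\eps>0$ and divide the indices into three ranges.

The entries with an index beyond $e^{T/\eps}$ form an operator of norm $O(\eps^\alpha)$, by Hilbert's inequality. The rows with indices below $e^{\eps T}$ are well approximated by piecewise polynomials in the row index, and so form an operator close to one of rank much smaller than $T$. This is the only place where $g^{(M)}$ is needed.

What remains is the finite block with indices between $e^{\eps T}$ and $e^{T/\eps}$. There the error terms are small in norm. In the trace of a power of the block, every product which oscillates in one of the summation indices contributes $O(1)$. The other products give an integral which is a convolution in logarithmic variables.

Apart from calculus, the proof uses the min-max principle, Hilbert's inequality and the Weierstrass approximation theorem.

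\subsection{The structure of the paper}

Section~2 contains an abstract criterion for asymptotics of the type \eqref{a2}. In Section~3 we verify it for $\Gamma(h)$ and obtain the main result, Theorem~\ref{thm.d}. Section~4 treats integral Hankel operators; Theorem~\ref{thm.c} there contains \cite[Theorem~6.6]{PY}. As in \cite{PY}, boldface symbols refer to the integral case.

\section{Operator theoretic preliminaries}

This section leads up to Theorem~\ref{thm.abs}, which converts information on traces into eigenvalue asymptotics.

\subsection{Notation}

We set $p=1/\alpha$ and $n_\pm(s;X)=\#\{n:\lambda_n^\pm(X)>s\}$ for $s>0$. The Hilbert--Schmidt norm is denoted by $\norm{\cdot}_2$. Hilbert's inequality says that a matrix with entries bounded in modulus by $(j+k)^{-1}$, $j,k\geq1$, has norm at most $\pi$.

We need the function $E$ and its Fourier transform,
\begin{equation}\label{b1}
E(x)=\frac1{2\cosh(x/2)},\qquad \wh E(\xi)=\int_\bbR E(x)e^{-ix\xi}dx=\frac{\pi}{\cosh\pi\xi}.
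\end{equation}
Since $\int_\bbR(\cosh x)^{-p}dx=B(p/2,1/2)$, formula \eqref{a4} means that
\begin{equation}\label{b2}
\varkappa(\alpha)^p=\frac1{2\pi}\int_\bbR\wh E(\xi)^p\,d\xi.
\end{equation}

Our operators depend on parameters $\eps\in(0,1/4)$ and $T\geq1/\eps$. The limit $T\to\infty$ is always taken with $\eps$ fixed, and the symbols $O$, $o$ referring to it may depend on $\eps$. Constants denoted by $C$ are independent of $\eps$ and $T$. For $m\geq2$, put
\begin{equation}\label{b3}
I_m(\eps)=\frac1{2\pi}\int_\eps^{1/\eps}\!\!\int_\bbR\bigl(y^{-\alpha}\wh E(\xi)\bigr)^m\,d\xi\,dy.
\end{equation}

\subsection{Negligible families}

We call a family of operators $R=R_{\eps,T}$ \emph{negligible} if for every $\eta>0$, all sufficiently small $\eps$ and all $T\geq T_0(\eps,\eta)$, one can write
\begin{equation}\label{b4}
R=F+S,\qquad \rank F\leq\eta T,\qquad\norm{S}\leq\eta.
\end{equation}
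This property is preserved by finite sums, by taking adjoints and by multiplication by contractions. It holds, in particular, if for some $\delta>0$
\begin{equation}\label{b5}
R=F+S,\qquad\rank F\leq C\eps^\delta T,\qquad\norm{S}_2^2\leq C\eps^\delta T.
\end{equation}
Indeed, $S$ then has at most $C\eps^\delta\eta^{-2}T$ singular values greater than $\eta$, and the corresponding terms of its Schmidt expansion can be moved into $F$.

\subsection{From traces to eigenvalues}

\begin{theorem}\label{thm.abs}
Let $\Gamma$ be a compact self-adjoint operator and let $\beta_1,\dots,\beta_d\in\bbR$. Suppose that $A=A_{\eps,T}$ are self-adjoint Hilbert--Schmidt operators such that
\begin{enumerate}[\rm(i)]
\item for each $\eps$ and each integer $m\geq2$, as $T\to\infty$,
\[
\norm{A}=O(1),\qquad T^{-1}\Tr A^m\to(\beta_1^m+\dots+\beta_d^m)\,I_m(\eps);
\]
\item the family $T^\alpha\Gamma-A$ is negligible.
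\end{enumerate}
Then $n^\alpha\lambda_n^\pm(\Gamma)\to a^\pm:=\varkappa(\alpha)\bigl(\sum_{i}(\beta_i)_\pm^p\bigr)^\alpha$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Fix $\eps$. Define finite positive measures on $\bbR$ by
\begin{align*}
\int\phi\,d\mu_T&=T^{-1}\Tr\bigl(A^2\phi(A)\bigr),\\
\int\phi\,d\mu&=\frac1{2\pi}\sum_{i=1}^d\int_\eps^{1/\eps}\!\!\int_\bbR\bigl(\beta_iy^{-\alpha}\wh E(\xi)\bigr)^2\phi\bigl(\beta_iy^{-\alpha}\wh E(\xi)\bigr)\,d\xi\,dy.
\end{align*}
By (i), for large $T$ they are supported in a common compact interval, and all moments of $\mu_T$ converge to those of $\mu$. By the Weierstrass theorem, $\mu_T\to\mu$ weakly. As $\mu$ has no atoms, we may take for $\phi(\lambda)$ the function equal to $\lambda^{-2}$ for $\pm\lambda>s>0$ and to zero elsewhere. This shows that $T^{-1}n_\pm(s;A)$ converges to
\[
\nu_\eps^\pm(s)=\frac1{2\pi}\sum_{i=1}^d\meas\bigl\{(y,\xi):\eps<y<1/\eps,\ \pm\beta_iy^{-\alpha}\wh E(\xi)>s\bigr\}.
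\]
The last inequality here is equivalent to $y<((\beta_i)_\pm\wh E(\xi)/s)^p$. So, by \eqref{b2}, $\nu_\eps^\pm(s)$ increases to $(a^\pm/s)^p$ as $\eps\to0$.

Now let $\eta\in(0,1)$, and write $T^\alpha\Gamma-A=F+S$ as in \eqref{b4}. On the subspace $\Ker F$, of codimension at most $\eta T$, the quadratic forms of $T^\alpha\Gamma$ and $A$ differ by at most $\eta\norm{u}^2$. The min-max principle gives
\[
n_\pm(1+\eta;A)-\eta T\leq n_\pm(T^{-\alpha};\Gamma)\leq n_\pm(1-\eta;A)+\eta T.
\]
Divide by $T$ and let $T\to\infty$, then $\eps\to0$, then $\eta\to0$. We obtain $T^{-1}n_\pm(T^{-\alpha};\Gamma)\to(a^\pm)^p$, which is equivalent to the assertion.
\end{proof}

\section{Spectral asymptotics in $\ell^2(\bbZ_+)$}

Here we check the two conditions of Theorem~\ref{thm.abs} for $\Gamma(h)$, where $h$ satisfies \eqref{a1} and \eqref{a5}.

\subsection{The finite block}

Let $Z$ consist of the points $\pm1$ and $e^{\pm i\varphi_\ell}$, and put $c_{\pm1}={\sf b}_{\pm1}$ and $c_\zeta=b_\ell e^{\mp i\psi_\ell}$ for $\zeta=e^{\pm i\varphi_\ell}$. Expanding the cosines, we can write $h(j)=\sum_{\zeta\in Z}\zeta^jf_\zeta(j)$ for all $j\geq0$, where
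\begin{equation}\label{c1}
f_\zeta(j)=(c_\zeta+o(1))q(j),\qquad f_\zeta^{(M)}(j)=O(j^{-M}q(j)),\qquad j\to\infty.
\end{equation}
We have used that $q$ itself satisfies the second estimate. If $D_\zeta$ is the unitary operator of multiplication by $\zeta^j$, then
\begin{equation}\label{c2}
\Gamma(h)=\sum_{\zeta\in Z}D_\zeta\Gamma(f_\zeta)D_\zeta.
\end{equation}
Since $f_\zeta(j)=o(1/j)$, Hilbert's inequality shows that all these Hankel operators are norm limits of finite matrices, hence compact.

Set $N=\lceil e^{\eps T}\rceil$ and $N'=\lceil e^{T/\eps}\rceil$. Let $K$ be the matrix with the entries $K(j,k)=T^\alpha q(j+k)$ for $N\leq j,k<N'$ and zero otherwise, and let
\begin{equation}\label{c3}
A=\sum_{\zeta\in Z}c_\zeta D_\zeta KD_\zeta.
\end{equation}
The matrix $A$ is real and symmetric. Its counterpart in the list of Theorem~\ref{thm.abs} will be
\begin{equation}\label{c4}
(\beta_1,\dots,\beta_d)=({\sf b}_1,{\sf b}_{-1},b_1,-b_1,\dots,b_L,-b_L).
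\end{equation}

\subsection{Traces of powers}

\begin{lemma}\label{lma.trace}
The operators \eqref{c3} satisfy condition {\rm(i)} of Theorem~$\ref{thm.abs}$ with the numbers \eqref{c4}.
\end{lemma}

\begin{proof}
We have $0\leq K(j,k)\leq\eps^{-\alpha}(j+k)^{-1}$, so $\norm{K}\leq\pi\eps^{-\alpha}$ and $\norm{A}=O(1)$. Fix $m\geq2$; the index $r$ below is understood modulo $m$.

\emph{Step 1.} Let us prove that
\begin{equation}\label{c5}
\Tr A^m=(\beta_1^m+\dots+\beta_d^m)\Tr K^m+O(1).
\end{equation}
By \eqref{c3}, $\Tr A^m$ is the sum over $\zeta_1,\dots,\zeta_m\in Z$ of $c_{\zeta_1}\cdots c_{\zeta_m}$ times
\begin{equation}\label{c6}
\sum_{N\leq j_1,\dots,j_m<N'}\ \prod_{r=1}^m w_r^{j_r}K(j_r,j_{r+1}),\qquad w_r=\zeta_{r-1}\zeta_r.
\end{equation}
Suppose that some $w_r\neq1$; by cyclic symmetry, let it be $w_1$. The product $K(j_m,j_1)K(j_1,j_2)$ is positive and decreasing in $j_1$. Hence Abel summation gives
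\[
\Bigl|\sum_{j_1}w_1^{j_1}K(j_m,j_1)K(j_1,j_2)\Bigr|\leq\frac2{\abs{1-w_1}}K(j_m,N)K(N,j_2).
\]
Summing over the other indices, we bound the modulus of \eqref{c6} by $2\abs{1-w_1}^{-1}$ times the entry $K^m(N,N)$, which is at most $\norm{K}^m=O(1)$.

If all $w_r=1$, then \eqref{c6} equals $\Tr K^m$. This happens exactly when all $\zeta_r$ equal $1$, or all equal $-1$, or $m$ is even and the $\zeta_r$ alternate between $e^{i\varphi_\ell}$ and $e^{-i\varphi_\ell}$ for some $\ell$, starting from either of them. The corresponding coefficients add up to
\[
{\sf b}_1^m+{\sf b}_{-1}^m+(1+(-1)^m)\sum_{\ell=1}^Lb_\ell^m=\beta_1^m+\dots+\beta_d^m.
\]

\emph{Step 2.} It remains to show that $T^{-1}\Tr K^m\to I_m(\eps)$. For $s,t\geq N$ we have $q([s]+[t])=q(s+t)(1+O(1/N))$ uniformly, and therefore
\[
\Tr K^m=(1+o(1))\int_{(N,N')^m}\prod_{r=1}^mT^\alpha q(t_r+t_{r+1})\,dt_1\cdots dt_m.
\]
Substitute $t_r=e^{Ty+x_r}$ with $x_1=0$. The Jacobian is $Tt_1\cdots t_m$, and $\sqrt{t_rt_{r+1}}/(t_r+t_{r+1})=E(x_r-x_{r+1})$. So the integral equals
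\begin{equation}\label{c7}
T\int\prod_{r=1}^mE(x_r-x_{r+1})\,\bigl|y+T^{-1}\log(e^{x_r}+e^{x_{r+1}})\bigr|^{-\alpha}\,dy\,dx_2\cdots dx_m,
\end{equation}
taken over the set where all $t_r\in(N,N')$. On this set $\eps<y<1/\eps+1$, and each factor $\abs{\,\cdot\,}^{-\alpha}$ is at most $\eps^{-\alpha}$. As $T\to\infty$, these factors tend to $y^{-\alpha}$, and the indicator of the set tends almost everywhere to that of $\{\eps<y<1/\eps\}$. Finally,
\[
\int_{\bbR^{m-1}}\prod_{r=1}^mE(x_r-x_{r+1})\,dx_2\cdots dx_m=E^{*m}(0)=\frac1{2\pi}\int_\bbR\wh E(\xi)^m\,d\xi,
\]
where $E^{*m}$ is the $m$-fold convolution. By dominated convergence, \eqref{c7} is $T(I_m(\eps)+o(1))$.
\end{proof}

\subsection{The initial rows}

Let $Q$ be the orthogonal projection onto the sequences supported in $j\geq N$.

\begin{lemma}\label{lma.rows}
Let $M>\alpha-1/2$ be an integer, and suppose that $f(j)=O(q(j))$ and $f^{(M)}(j)=O(j^{-M}q(j))$ as $j\to\infty$. Then the family $T^\alpha(I-Q)\Gamma(f)$ is negligible.
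\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ so that $\sigma:=2M\theta-2\alpha>-1$. The intervals $[e^{i-1},e^i)$ with integers $1\leq i\leq2\eps T$ cover all $j$ with $1\leq j<N$. Cut the $i$-th of them into
\[
r_i=\lceil(T/i)^\theta\rceil\leq2(T/i)^\theta
\]
cells of equal length. For $1\leq j<N$, let $a$ be the least integer in the cell containing $j$, and put
\[
F(j,k)=T^\alpha\sum_{0\leq m<M}\binom{j-a}{m}f^{(m)}(a+k),\qquad k\geq0
\]
(the sum is empty if $M=0$). Put also $F(0,k)=T^\alpha f(k)$, and $F(j,k)=0$ for $j\geq N$. The rows of $F$ belonging to one cell span a space of dimension at most $M$, so
\begin{equation}\label{c8}
\rank F\leq1+M\sum_{i\leq2\eps T}r_i\leq C\eps^{1-\theta}T.
\end{equation}

Let $S=T^\alpha(I-Q)\Gamma(f)-F$; only its rows with $1\leq j<N$ can be non-zero. On a cell, $S(j,k)$ is the remainder in Newton's interpolation formula: its differences in $j$ of orders less than $M$ vanish at $j=a$, and its $M$-th difference is $T^\alpha f^{(M)}(j+k)$. Summing $M$ times, we get for $j\in[e^{i-1},e^i)$
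\begin{align*}
\abs{S(j,k)}&\leq T^\alpha(e^i/r_i)^M\sup_{l\geq a+k}\abs{f^{(M)}(l)}\\
&\leq CT^\alpha(e^i/r_i)^M\,i^{-\alpha}(e^{i-1}+k)^{-1-M}.
\end{align*}
Square this and sum over $k\geq0$ and over the at most $e^i$ values of $j$. The powers of $e^i$ cancel, and the result is at most $C(T/i)^{2\alpha}r_i^{-2M}\leq C(i/T)^\sigma$. Since $\sigma>-1$,
\begin{equation}\label{c9}
\norm{S}_2^2\leq C\sum_{i\leq2\eps T}(i/T)^\sigma\leq C\eps^{1+\sigma}T.
\end{equation}
Estimates \eqref{c8} and \eqref{c9} give \eqref{b5}.
\end{proof}

\subsection{Asymptotics of eigenvalues}

\begin{theorem}\label{thm.d}
Let $\alpha>0$, and let $M>\alpha-1/2$ be an integer. Let $h$ be a real sequence of the form \eqref{a1}, with distinct $\varphi_\ell\in(0,\pi)$ and real ${\sf b}_{\pm1}$, $b_\ell$, $\psi_\ell$. If each of the error terms ${\sf g}_{\pm1},g_1,\dots,g_L$ satisfies \eqref{a5}, then $\Gamma(h)$ is compact and its eigenvalues obey \eqref{a2} with the coefficients \eqref{a3}.
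\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma(h)$. For the list \eqref{c4}, the coefficients in Theorem~\ref{thm.abs} coincide with \eqref{a3}. In view of Lemma~\ref{lma.trace}, only condition (ii) has to be checked. We have
\begin{equation}\label{c10}
T^\alpha\Gamma-A=R+QR^*+(T^\alpha Q\Gamma Q-A),\qquad R=T^\alpha(I-Q)\Gamma.
\end{equation}
Since $Q$ commutes with $D_\zeta$, it follows from \eqref{c1}, \eqref{c2} and Lemma~\ref{lma.rows} that $R$ is negligible, and hence so is $QR^*$.

Consider the entry of $T^\alpha Q\Gamma Q-A$ at a position $j,k\geq N$. If both indices are less than $N'$, then by \eqref{c1} it is $o(1)T^\alpha q(j+k)=o(1)(j+k)^{-1}$ as $T\to\infty$, uniformly in $j,k$. Otherwise it equals $T^\alpha h(j+k)$ with $\log(j+k)\geq T/\eps$, and its modulus is at most $C\eps^\alpha(j+k)^{-1}$. By Hilbert's inequality,
\[
\norm{T^\alpha Q\Gamma Q-A}\leq C\eps^\alpha+o(1).
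\]
Thus the last term in \eqref{c10} is negligible too.
\end{proof}

\section{Spectral asymptotics in $L^2(\bbR_+)$}

We now carry the argument over to integral operators. The only new feature is a second block, produced by the behaviour of the kernel at zero.

\subsection{Basic definitions}

Let $\bGamma(\bh)$ be the operator in $L^2(\bbR_+)$ with the integral kernel $\bh(s+t)$. The unitary map $u(t)\mapsto e^{x/2}u(e^x)$ turns the kernel $(s+t)^{-1}$ into convolution with $E$. Hence a kernel bounded in modulus by $(s+t)^{-1}$ defines an operator of norm at most $\int E=\pi$. If, in addition, the kernel vanishes for $\abs{\log s-\log t}<x_0$, then the norm is at most
\begin{equation}\label{d1}
\int_{\abs{x}\geq x_0}E(x)\,dx\leq4e^{-x_0/2}.
\end{equation}

In this section $\bg^{(m)}$ denotes the $m$-th derivative, and $W^{M,\infty}_\loc$ is the class of functions whose weak derivatives of orders $0,\dots,M$ are locally bounded. It contains $C^M$, and for $M=0$ it is $L^\infty_\loc$.

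\subsection{Asymptotics of eigenvalues}

\begin{theorem}\label{thm.c}
Let $\alpha>0$, and let $M>\alpha-1/2$ be an integer. Let $\rho_1,\dots,\rho_L>0$ be distinct, and let $\bb_0$, $\bb_\infty$, $\bb_\ell$, $\psi_\ell$ be real. Suppose that $\bh\in W^{M,\infty}_\loc(\bbR_+)$ is real valued and
\begin{align*}
\bh(t)&=\bb_\infty q(t)+\bg_\infty(t)+2\sum_{\ell=1}^L\bigl(\bb_\ell q(t)+\bg_\ell(t)\bigr)\cos(\rho_\ell t-\psi_\ell),&&t\geq2,\\
\bh(t)&=\bb_0q(t)+\bg_0(t),&&t\leq1/2.
\end{align*}
Assume that each error term $\bg$ is of class $W^{M,\infty}_\loc$ and satisfies
\[
\bg(t)=o(q(t)),\qquad\bg^{(M)}(t)=O(t^{-M}q(t))
\]
near the relevant endpoint $($zero for $\bg_0$, infinity for the others$)$. Then $\bGamma(\bh)$ is compact and, as $n\to\infty$,
\[
n^\alpha\lambda_n^\pm(\bGamma(\bh))\to\varkappa(\alpha)\Bigl((\bb_0)_\pm^{1/\alpha}+(\bb_\infty)_\pm^{1/\alpha}+\sum_{\ell=1}^L\abs{\bb_\ell}^{1/\alpha}\Bigr)^\alpha.
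\]
\end{theorem}

\begin{proof}
Let $\Omega=\{0,\pm\rho_1,\dots,\pm\rho_L\}$, $\bc_0=\bb_\infty$ and $\bc_{\pm\rho_\ell}=\bb_\ell e^{\mp i\psi_\ell}$. Take a smooth function $\chi$ equal to $1$ near infinity and supported sufficiently far from the origin. Put $\bff_{\pm\rho_\ell}=\chi e^{\mp i\psi_\ell}(\bb_\ell q+\bg_\ell)$, and define $\bff_0$ by the identity $\bh(t)=\sum_{\rho\in\Omega}e^{i\rho t}\bff_\rho(t)$. Then
\begin{equation}\label{d2}
\abs{\bff_\rho^{(m)}(t)}\leq Ct^{-1-m}(1+\abs{\log t})^{-\alpha},\qquad m=0,M,
\end{equation}
for almost all $t>0$. Moreover, $\bGamma:=\bGamma(\bh)=\sum_\rho\bD_\rho\bGamma(\bff_\rho)\bD_\rho$, where $\bD_\rho$ is multiplication by $e^{i\rho t}$. Restricting $\bh$ to $[1/n,n]$ gives Hilbert--Schmidt operators converging to $\bGamma$ in norm, so $\bGamma$ is compact.

Now set $N=e^{\eps T}$, $N'=e^{T/\eps}$, $J_\infty=(N,N')$ and $J_0=(1/N',1/N)$. Let $\bK_\infty$ and $\bK_0$ have the kernel $T^\alpha q(s+t)$ on $J_\infty^2$ and on $J_0^2$, respectively, and zero elsewhere. We apply Theorem~\ref{thm.abs} to
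\[
\bA=\bb_0\bK_0+\sum_{\rho\in\Omega}\bc_\rho\bD_\rho\bK_\infty\bD_\rho
\]
and to the list $(\bb_0,\bb_\infty,\bb_1,-\bb_1,\dots,\bb_L,-\bb_L)$.

\emph{Step 1: traces.} On $J_\infty^2$ and $J_0^2$ we have $\abs{\log(s+t)}\geq\eps T/4$. Hence $\bK_0$, $\bK_\infty$ and $\bA$ have norms $O(1)$. They are Hilbert--Schmidt, so the traces of their powers $m\geq2$ are given by the usual cyclic integrals of the kernels. The substitution leading to \eqref{c7} gives $T^{-1}\Tr\bK_\infty^m\to I_m(\eps)$. It gives the same limit for $\bK_0$, with $y$ now ranging over $(-1/\eps,-\eps)$ and the factors $\abs{\,\cdot\,}^{-\alpha}$ bounded by $(\eps/4)^{-\alpha}$.

The two parts of $\bA$ act in orthogonal subspaces, so their contributions to $\Tr\bA^m$ add. Expand the trace of the power of the second part as in \eqref{c6}. The factors $w_r^{j_r}$ become $e^{i\omega_rt_r}$, where $\omega_r$ is the sum of two cyclically consecutive frequencies from $\Omega$. For $\omega\neq0$ and a smooth positive decreasing function $\phi$, integration by parts gives
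\[
\Bigl|\int_N^{N'}e^{i\omega t}\phi(t)\,dt\Bigr|\leq2\phi(N)/\abs{\omega}.
\]
So a term with some $\omega_r\neq0$ is bounded by $C(\bK_\infty^{m-2}v,v)$, where $v(t)=T^\alpha q(N+t)$ on $J_\infty$. This is $O(1)$, because $\norm{v}^2\leq\eps^{-2\alpha}/N$. In the remaining terms the frequencies are all zero, or $m$ is even and they alternate between $\rho_\ell$ and $-\rho_\ell$. These terms add up to
\[
\Bigl(\bb_\infty^m+(1+(-1)^m)\sum_{\ell=1}^L\bb_\ell^m\Bigr)\Tr\bK_\infty^m.
\]
This proves condition (i).

\emph{Step 2: the rows $1/N\leq s\leq N$.} Let $\bQ$ be multiplication by the indicator of $\{\abs{\log t}>\eps T\}$, and let $\bff$ be one of the $\bff_\rho$. We show that $T^\alpha(I-\bQ)\bGamma(\bff)$ is negligible, taking $\theta$ and $\sigma$ from the proof of Lemma~\ref{lma.rows}.

Cover $[1/N,N]$ by the intervals $[e^{i-1},e^i)$ with $\abs{i}\leq2\eps T$. Put $i_*=1+\abs{i}$, and cut the $i$-th interval into $r_i=\lceil(T/i_*)^\theta\rceil$ equal cells. For $s\in[1/N,N]$, let $F(s,t)$ be the Taylor polynomial in $s$, of degree less than $M$, of $T^\alpha\bff(s+t)$ at the left end of the cell containing $s$, and let $S(s,t)$ be the remainder. For other $s$, both are zero.

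If $x\geq e^{i-1}$, then $i_*\leq(1+\abs{\log x})(1+\abs{\log(xe^{-i})})$, whence
\[
(1+\abs{\log x})^{-\alpha}\leq Ci_*^{-\alpha}(xe^{-i})^{1/4}.
\]
So Taylor's formula and \eqref{d2} give, for $s\in[e^{i-1},e^i)$,
\[
\abs{S(s,t)}\leq CT^\alpha(e^i/r_i)^M\,i_*^{-\alpha}e^{-i/4}(e^{i-1}+t)^{-3/4-M}.
\]
The integral of the square of this over such $s$ and all $t>0$ is at most $C(i_*/T)^\sigma$. Therefore $\norm{S}_2^2\leq C\eps^{1+\sigma}T$, as in \eqref{c9}. The kernel $F$ is a difference of two square integrable kernels, and all functions $F(\cdot,t)$ lie in one space of piecewise polynomials. Hence $\rank F\leq M\sum_ir_i\leq C\eps^{1-\theta}T$, and \eqref{b5} holds.

\emph{Step 3: the remainder.} By Step~2 and the decomposition \eqref{c10}, it suffices to prove that
\begin{equation}\label{d3}
\norm{T^\alpha\bQ\bGamma\bQ-\bA}\leq C\eps^\alpha+o(1),\qquad T\to\infty.
\end{equation}
The kernel of this operator is supported where $\abs{\log s},\abs{\log t}>\eps T$, and its modulus is at most $CT^\alpha(s+t)^{-1}$. By \eqref{d1}, its part with $\abs{\log s-\log t}\geq\eps T$ has norm $O(T^\alpha e^{-\eps T/2})=o(1)$.

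In the other part, $s$ and $t$ lie on the same side of $1$. If both belong to $J_\infty$, or both to $J_0$, the kernel is $o(1)(s+t)^{-1}$ uniformly, because the error terms are $o(q)$. Otherwise $\abs{\log s}\geq T/\eps$ or $\abs{\log t}\geq T/\eps$, so that
\[
\abs{\log(s+t)}\geq T/\eps-\eps T-1\geq T/(2\eps).
\]
In this case the kernel equals $T^\alpha\bh(s+t)$ and is bounded in modulus by $C\eps^\alpha(s+t)^{-1}$. This proves \eqref{d3}, and with it condition (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
M.~Sh.~Birman, M.~Z.~Solomyak,
\emph{Estimates of singular numbers of integral operators,}
Russian Math. Surveys \textbf{32} (1977), no.~1, 15--89.

\bibitem{Fedele}
E.~Fedele,
\emph{The spectral density of Hankel operators with piecewise continuous symbols,}
arXiv:1903.11572.

\bibitem{FG}
E.~Fedele, M.~Gebert,
\emph{On determinants identity minus Hankel matrix,}
arXiv:1808.08009.

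\bibitem{GS}
C.~Garoni, S.~Serra-Capizzano,
\emph{Generalized locally Toeplitz sequences: theory and applications,} Vol.~I,
Springer, 2017.

\bibitem{KMS}
M.~Kac, W.~L.~Murdock, G.~Szeg\H{o},
\emph{On the eigen-values of certain Hermitian forms,}
J. Rational Mech. Anal. \textbf{2} (1953), 767--800.

\bibitem{Peller}
V.~V.~Peller,
\emph{Hankel operators and their applications,}
Springer, 2003.

\bibitem{PYest}
A.~Pushnitski, D.~Yafaev,
\emph{Sharp estimates for singular values of Hankel operators,}
arXiv:1412.0551.

\bibitem{PYasym}
A.~Pushnitski, D.~Yafaev,
\emph{Asymptotic behaviour of eigenvalues of Hankel operators,}
arXiv:1412.2633.

\bibitem{PYloc}
A.~Pushnitski, D.~Yafaev,
\emph{Localization principle for compact Hankel operators,}
arXiv:1508.04279.

\bibitem{PY}
A.~Pushnitski, D.~Yafaev,
\emph{Spectral asymptotics for compact self-adjoint Hankel operators,}
J. Spectr. Theory \textbf{6} (2016), no.~4, 921--953. Theorem numbers refer to arXiv:1601.01134.

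\bibitem{Tan}
C.~P.~Tantalakis,
\emph{Eigenvalue asymptotics for a class of multi-variable Hankel matrices,}
arXiv:2206.12695.

\bibitem{Widom}
H.~Widom,
\emph{Hankel matrices,}
Trans. Amer. Math. Soc. \textbf{121} (1966), 1--35.

\bibitem{Yafaev}
D.~R.~Yafaev,
\emph{A new representation of Hankel operators and its spectral consequences,}
St. Petersburg Math. J. \textbf{30} (2019), no.~3, 601--619.

\end{thebibliography}

\end{document}
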